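\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\S{\mathcal{S}}
\newcommand\V{\mathcal{V}}
\newcommand\W{\mathcal{W}}
\newcommand\X{\mathcal{X}}
\newcommand\compltens{\widehat{\otimes}}

\DeclareMathOperator\id{id}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\condM{M}
\DeclareMathOperator\condN{N}
\DeclareMathOperator\condSq{Sq}
\DeclareMathOperator\condG{G}

\begin{document}

\title[Bases in Beurling-Bj\"{o}rck type spaces]{Bases and a Balian-Low obstruction for Beurling-Bj\"{o}rck type spaces}
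\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Beurling-Bj\"{o}rck type spaces on the line that have a Schauder basis, for monotone logarithmico-exponential weights of at most Gevrey growth. A basis exists precisely when the decay conditions on the four half-axes of the time-frequency plane have a mirror symmetry. Otherwise a Chern number excludes even a finite dimensional decomposition. In particular, we obtain an explicit nuclear Fr\'{e}chet space of Schwartz functions that has the bounded approximation property but no finite dimensional decomposition.
\end{abstract}

\maketitle

\section{Introduction}

A Schauder basis turns a nuclear space of test functions into a sequence space, and its operators into matrices. For spaces defined by the decay of a function and of its Fourier transform, nuclearity and the kernel theorem are by now well understood \cite{DNV,NV}, and attention has moved to the finer question of whether they have bases. Hermite expansions \cite{Langenbruch}, Gabor frames and Wilson bases \cite{DN1,DN2} have given an affirmative answer for large classes of even weights.

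The purpose of this article is to show that, for the general Beurling-Bj\"{o}rck type spaces of Neyt and Vindas \cite{NV}, the existence of a basis is a topological question, and to answer it on the real line. We begin with a concrete instance. We say that a barrelled space has the \emph{bounded approximation property} if its identity is the pointwise limit of a sequence of continuous finite rank operators $\Pi_n$. It has a \emph{finite dimensional decomposition} if one can moreover arrange that $\Pi_n\Pi_m=\Pi_{\min(n,m)}$. All spaces are complex.

\begin{theorem}\label{t:example}
Let $\X$ be the Fr\'{e}chet space of all $f\in\S(\R)$ such that
\begin{align*}
f(x)&=O\big(e^{-(\log x)^k}\big)\quad\text{as } x\to+\infty, &&\text{for every } k\in\N,\\
\widehat f(\xi)&=O\big(e^{-\xi^{a}}\big)\quad\text{as } \xi\to+\infty, &&\text{for every } a<1/2.
\end{align*}
Then $\X$ is nuclear and has the bounded approximation property, but it has no finite dimensional decomposition, and hence no Schauder basis. If either of the two conditions is imposed at $-\infty$ as well, the resulting space has a Schauder basis.
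\end{theorem}

To explain this behavior, let $\W=\{w^\lambda\}$ and $\V=\{v^\lambda\}$ be weight function systems on $\R$ that satisfy the conditions $[\condM]$, $[\condSq]$, $[\condN]$ of \cite{NV}. The space $\S^{[\V]}_{[\W]}$ consists of those $f$ for which $fw^\lambda$ and $\widehat fv^\lambda$ are bounded for all $\lambda$ (Beurling case) or for some $\lambda$ (Roumieu case). Square brackets stand for either case. The restrictions of $\log w^\lambda$ and $\log v^\lambda$ to the two half-lines give four families $\omega_\pm$ and $\eta_\pm$, which we call the \emph{ends} of the space. We write $\alpha\sim\beta$ when two ends express the same decay condition after a change of variable; see Section \ref{sec:weights}. The ends are \emph{mirror symmetric} if at least one of the following holds:
\begin{equation}\label{eq:mirror}
\begin{array}{ll}
\text{(1)}\ \ \omega_-\sim\omega_+; \qquad &\text{(3)}\ \ \omega_-\sim\eta_-\ \text{ and }\ \omega_+\sim\eta_+;\\[2pt]
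\text{(2)}\ \ \eta_-\sim\eta_+; &\text{(4)}\ \ \omega_-\sim\eta_+\ \text{ and }\ \omega_+\sim\eta_-.
\end{array}
\end{equation}
These alternatives correspond to the reflections of the time-frequency plane in its two axes and its two diagonals. A function is \emph{logarithmico-exponential} if, for large arguments, it is obtained from the variable and real constants by finitely many arithmetic operations, exponentials and logarithms.

\begin{theorem}\label{t:intro}
Let $\V$ and $\W$ be monotone weight function systems on $\R$ satisfying $[\condM]$, $[\condSq]$, and $[\condN]$. Suppose that, for some $\theta<1$, all functions $\omega_\pm^\lambda(t)$ and $\eta_\pm^\lambda(t)$ are logarithmico-exponential and $O(t^\theta)$. Then $\S^{[\V]}_{[\W]}$ has the bounded approximation property, and the following are equivalent:
\begin{itemize}
\item[$(i)$] The ends of $\S^{[\V]}_{[\W]}$ are mirror symmetric.
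\item[$(ii)$] $\S^{[\V]}_{[\W]}$ is isomorphic to the K\"{o}the space on $\Z^2$ with weights $w^\lambda(n)v^\lambda(m)$.
\item[$(iii)$] $\S^{[\V]}_{[\W]}$ has a Schauder basis.
\item[$(iv)$] $\S^{[\V]}_{[\W]}$ has a finite dimensional decomposition.
\item[$(v)$] The identity of $\S^{[\V]}_{[\W]}$ is the pointwise limit of a sequence of continuous finite rank projections.
\end{itemize}
\end{theorem}

The closest earlier result is due to Debrouwere and Neyt \cite{DN1}. They obtain $(ii)$ for the classical spaces $\S^{[\omega]}_{[\eta]}$, with even weights of up to Gaussian growth. One of their proofs uses Wilson bases \cite{DJJ}, which evade the Balian-Low theorem by pairing the frequencies $\xi$ and $-\xi$. Theorem \ref{t:intro} says that room for such a pairing is necessary for the existence of any basis at all.

Theorem \ref{t:example} also bears on the general theory of nuclear spaces. The spaces without bases of Mityagin and Zobin \cite{MZ} are assembled from finite dimensional blocks, while those of Dubinsky \cite{Dubinsky} and Vogt \cite{Vogt} lack the bounded approximation property. The space of real analytic functions has no basis \cite{DV}, but it is not metrizable. As far as we know, it has been open whether a nuclear Fr\'{e}chet space with the bounded approximation property must have a finite dimensional decomposition; see \cite{Benndorf} for a study of the relation between the two properties. The space $\X$ shows that it need not. This happens although $\X$ is complemented in a nuclear K\"{o}the space, in contrast with the theorem of Dronov and Kaplitskii \cite{DK} on complemented subspaces of $s$ (cf.\ Pe\l czy\'{n}ski's question \cite{Pelczynski}). We shall see as well that $\X$ is not isomorphic to its square or to its complex conjugate.

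Our obstruction comes from the theory of the quantum Hall effect. We use Kitaev's triple product formula for the Chern number \cite[Appendix C]{Kitaev}, and we evaluate it by averaging over translations, as in \cite{ASS}. In the end it is the canonical commutation relation that makes it non-zero, just as in Battle's proof of the Balian-Low theorem \cite{Battle}. It is known that a non-zero Chern number excludes well localized orthonormal bases \cite{MPPT,MMP}. A Schauder basis, however, need be neither orthogonal nor localized, and the kernels of its partial sum operators may be very large far from the diagonal. The new point is that equicontinuity alone controls the \emph{cyclic products} of these kernels, which is all that the formula needs.

The article is organized as follows. Section \ref{sec:weights} deals with weight function systems and their ends, and Section \ref{sec:spaces} collects the facts we need about the spaces. In Section \ref{sec:obstruction} we prove the obstruction theorem, which requires no growth restriction beyond non-triviality. Bases are constructed in Section \ref{sec:representations}. Section \ref{sec:main} contains Theorem \ref{t:main}, from which Theorems \ref{t:example} and \ref{t:intro} follow. A dichotomy for logarithmico-exponential weights is shown in Appendix \ref{app}.

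\section{Weight function systems and their ends}\label{sec:weights}

When the two cases differ, the Roumieu version of a statement is given in parentheses. A \emph{scale} on a set $T$ is a family $\alpha=(\alpha^\lambda)_{\lambda>0}$ of real functions on $T$ that is non-increasing in $\lambda$. A single function is regarded as a scale independent of $\lambda$. We write $\alpha\preceq\beta$ if
\[
\forall\lambda\ \exists\mu\ \ (\forall\mu\ \exists\lambda)\ :\quad \sup_T\,(\alpha^\lambda-\beta^\mu)<\infty,
\]
and $\alpha\asymp\beta$ if also $\beta\preceq\alpha$. If such a relation is written with variables, then $T$ is the set over which they range, so the bounds are uniform in them. The relation $\preceq$ is transitive, and two such relations may be added. A function that does not depend on $\lambda$ may be cancelled from both sides. A relation that holds on each of finitely many sets holds on their union.

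A \emph{weight function system} on $\R$ is a family $\W=\{w^\lambda\}$ of continuous functions $\R\to[1,\infty)$ such that $\omega=(\log w^\lambda)$ is a scale. In our notation, the conditions from \cite{NV} read:
\begin{itemize}
\item[{$[\condM]$}] $\omega(x+y)\preceq\omega(x)+\omega(y)$;
\item[{$[\condSq]$}] $2\omega\preceq\omega$;
\item[{$[\condN]$}] $\forall\lambda\ \exists\mu\ (\forall\mu\ \exists\lambda):\ w^\lambda/w^\mu\in L^1(\R)$.
\end{itemize}
We call $\W$ \emph{monotone} if the functions $\omega_\pm^\lambda(t)=\omega^\lambda(\pm t)$, $t\geq0$, are non-decreasing. The scales $\omega_\pm$ are the \emph{ends} of $\W$. Multiplying $\omega^\lambda(x)$ by $\min(|x|,1)$ does not affect any of our spaces, so we assume that $\omega^\lambda(0)=0$.

A \emph{profile} is a scale $\alpha$ of continuous non-decreasing functions on $[0,\infty)$, vanishing at $0$, such that
\begin{equation}\label{eq:profile}
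2\alpha(2t)+\log(1+t)\preceq\alpha(t).
\end{equation}
In particular, $\alpha(At+A)\asymp\alpha(t)$ for every $A\geq1$. The next lemma shows that the ends can be prescribed independently of each other.

\begin{lemma}\label{l:profile}
A monotone weight function system satisfies $[\condM]$, $[\condSq]$, and $[\condN]$ if and only if both of its ends are profiles.
\end{lemma}

\begin{proof}
Conditions $[\condM]$ and $[\condSq]$ give $\omega(2x)\preceq2\omega(x)\preceq\omega(x)$. By $[\condN]$, we have $1/w^\mu\in L^1$ for some (all) $\mu$, and then $|x|\leq Cw^\mu(x)$ by monotonicity. This yields \eqref{eq:profile}. Conversely, $x+y$ lies between $0$ and $2x$ or between $0$ and $2y$, so \eqref{eq:profile} implies $[\condM]$. It also implies $[\condSq]$ and $\omega(x)+2\log(1+|x|)\preceq\omega(x)$, whence $[\condN]$.
\end{proof}

Two profiles are \emph{similar}, $\alpha\sim\beta$, if $\alpha\asymp\beta\circ h$ for some increasing homeomorphism $h$ of $[0,\infty)$. This is an equivalence relation. They are \emph{disjoint}, $\alpha\perp\beta$, if there are no sequences $s_n\to\infty$ and $t_n\to\infty$ with $\alpha(s_n)\asymp\beta(t_n)$. The following proposition is proved in Appendix \ref{app}.

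\begin{proposition}\label{p:dichotomy}
Two profiles that consist of logarithmico-exponential functions are either similar or disjoint.
\end{proposition}

\begin{example}\label{ex}
For $0<a<1$, the scales
\[
\alpha_1^\lambda(t)=t^a/\lambda,\qquad \alpha_2^\lambda(t)=(1+t)^{a/(1+\lambda)}-1,\qquad \alpha_3^\lambda(t)=(\log(e+t))^{1+1/\lambda}-1
\]
are profiles, in both cases. Changing $a$ produces a similar profile. In the Beurling case, $\alpha_0^\lambda(t)=\lambda^{-1}\log(1+t)$ is a profile similar to $\alpha_1$.

The profiles $\alpha_1,\alpha_2,\alpha_3$ are pairwise disjoint. Indeed, let $F(u)=u\log(1+u)$ or $F(u)=u^2$. Since $F(u+C)\leq4F(u)+C'$, the property $F(\alpha(s_n))\preceq\alpha(s_n)$ passes to $\beta(t_n)$ whenever $\alpha(s_n)\asymp\beta(t_n)$. For the first $F$, it holds along every sequence tending to infinity for $\alpha_2$ and $\alpha_3$, and along none for $\alpha_1$. For the second $F$, it holds along every such sequence for $\alpha_3$ (for $\alpha_2$), and along none for $\alpha_2$ (for $\alpha_3$).
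\end{example}

We shall also need that scales become comparable along subsequences.

\begin{lemma}\label{l:compare}
If $\alpha$ and $\beta$ are scales on $\N$, then $\alpha\preceq\beta$ or $\beta\preceq\alpha$ on some infinite subset of $\N$.
\end{lemma}

\begin{proof}
By a diagonal argument, there is an infinite subset on which each inequality $\alpha^\lambda(n)\leq\beta^\mu(n)$, with $\lambda,\mu$ rational, either holds eventually or fails eventually. Suppose that $\alpha\preceq\beta$ is false there. Then there is $\lambda$ such that for all $\mu$ (there is $\mu$ such that for all $\lambda$) we eventually have $\beta^\mu<\alpha^\lambda$. Hence $\beta\preceq\alpha$.
\end{proof}

\section{The Beurling-Bj\"{o}rck spaces}\label{sec:spaces}

From now on, $\W$ and $\V$ are monotone weight function systems on $\R$ that satisfy $[\condM]$, $[\condSq]$, and $[\condN]$. Their logarithms are $\omega$ and $\eta$. We set $\widehat f(\xi)=\int f(t)e^{-2\pi i\xi t}dt$ and
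\[
\|f\|_\lambda=\sup_x|f(x)|w^\lambda(x)+\sup_\xi|\widehat f(\xi)|v^\lambda(\xi).
\]
The tempered distributions $f$ for which $f$ and $\widehat f$ are continuous and $\|f\|_\lambda<\infty$ form a Banach space. The projective limit of these steps as $\lambda\to0^+$ (their inductive limit as $\lambda\to\infty$) is
\[
E=\S^{[\V]}_{[\W]}=E(\omega_-,\omega_+;\eta_-,\eta_+).
\]
If $f\in E$, then $f$ and $\widehat f$ decay faster than every power, so $E\subseteq\S(\R)$ \cite{CCK}. The Fourier transform gives an isomorphism
\begin{equation}\label{eq:fourier}
E(\omega_-,\omega_+;\eta_-,\eta_+)\cong E(\eta_-,\eta_+;\omega_+,\omega_-),
\end{equation}
which permutes the four ends cyclically.

We write $z=(x,\xi)\in\R^2$ and $\phi(z)=\omega(x)+\eta(\xi)$. Then
\begin{equation}\label{eq:phi}
\phi(z+z')\preceq\phi(z)+\phi(z'),\qquad 2\phi(z)+\log(1+|z|)\preceq\phi(z).
\end{equation}
Let $C[\phi]$ be the projective (inductive) limit of the Banach spaces of continuous functions $F$ on $\R^2$ with $\sup|F|e^{\phi^\lambda}<\infty$. For a scale $\sigma$ on a countable set, the sequence space $\ell[\sigma]$ is defined in the same way. The \emph{K\"{o}the space of $E$} is $K=\ell[\phi|_{\Z^2}]$. By \eqref{eq:phi}, it is nuclear and the unit vectors form a Schauder basis of it. The Fourier transform changes $K$ only by a permutation of the coordinates.

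Put $f_z(t)=e^{2\pi i\xi t}f(t-x)$ and $\check f(t)=f(-t)$, and let $(\cdot,\cdot)$ be the inner product of $L^2(\R)$. The short-time Fourier transform and its adjoint are
\[
V_\chi f(z)=(f,\chi_z),\qquad V_\gamma^*F=\int_{\R^2}F(z)\gamma_z\,dz.
\]

\begin{proposition}[{\cite[Sections 2 and 3]{NV}}]\label{p:NV}
The space $E$ is nuclear and complete. In the Roumieu case, $E$ and $C[\phi]$ are regular $(LB)$-spaces. If $\gamma,\check\chi\in E$, then $V_\chi:E\to C[\phi]$ and $V_\gamma^*:C[\phi]\to E$ are continuous, and $V_\gamma^*V_\chi=(\gamma,\chi)\id_E$.
\end{proposition}

Suppose that $E\neq\{0\}$. Then $\gamma$ and $\chi$ can be chosen with $(\gamma,\chi)=1$: take $0\neq\check\chi\in E$, and let $\gamma$ be a multiple of a suitable time-frequency shift of $\check\chi$. By $[\condM]$,
\begin{equation}\label{eq:shift}
\forall\lambda\ \exists\mu\ \ (\forall\mu\ \exists\lambda)\ \ \exists C:\qquad \|\gamma_z\|_\lambda\leq Ce^{\phi^\mu(z)},\quad z\in\R^2.
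\end{equation}
The map $z\mapsto\gamma_z$ is continuous into every step (every step with $\lambda$ large), because $\gamma_zw^\lambda$ and $\widehat{\gamma_z}v^\lambda$ vanish at infinity locally uniformly in $z$. By \eqref{eq:phi} and \eqref{eq:shift}, the inversion formula $f=V_\gamma^*V_\chi f$ is therefore a Bochner integral in every step (in some step). Thus
\begin{equation}\label{eq:inversion}
\langle u,f\rangle=\int_{\R^2}\langle u,\gamma_z\rangle\,V_\chi f(z)\,dz,\qquad u\in E',\ f\in E,
\end{equation}
with absolute convergence.

\section{The obstruction theorem}\label{sec:obstruction}

This section is devoted to the following result.

\begin{theorem}\label{t:obstruction}
Suppose that $E\neq\{0\}$, that $\omega_-\perp\omega_+$, and that $\eta_+$ is disjoint from each of $\omega_-$, $\omega_+$, $\eta_-$. Then for no $N\geq1$ is the identity of $E^N$ the pointwise limit of a sequence of continuous finite rank projections.
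\end{theorem}

Its hypotheses are in force throughout the section. Fix $\gamma,\check\chi\in E$ with $(\gamma,\chi)=1$. To a continuous operator $T=(T_{pq})$ on $E^N$ we attach the matrix-valued kernel and the cyclic product
\begin{gather*}
\kappa_T(z,z')=\big((T_{pq}\gamma_{z'},\chi_z)\big)_{1\leq p,q\leq N},\\
\Theta_T(z_1,z_2,z_3)=\tr\big(\kappa_T(z_1,z_2)\kappa_T(z_2,z_3)\kappa_T(z_3,z_1)\big).
\end{gather*}
Up to a null set, the plane is partitioned into
\[
\Omega_1=\{x>0,\ \xi>0\},\qquad\Omega_2=\{x<0,\ \xi>0\},\qquad\Omega_3=\{\xi<0\}.
\]
We define
\[
\nu(T)=\int_{\Omega_1\times\Omega_2\times\Omega_3}\big(\Theta_T(z_1,z_2,z_3)-\Theta_T(z_1,z_3,z_2)\big)\,dz_1\,dz_2\,dz_3 .
\]
We first show that this integral converges, uniformly on equicontinuous sets, and then compute it for finite rank projections and for the identity. Subscripts $j$ of $z_j$ are read modulo $3$.

\subsection{The estimate for cyclic products}

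\begin{proposition}\label{p:cycle}
Let $\mathcal T$ be an equicontinuous set of operators on $E^N$. There is $C>0$ such that
\[
|\Theta_T(z_1,z_2,z_3)|\leq C\prod_{j=1}^3(1+|z_j|)^{-3}
\]
whenever $T\in\mathcal T$ and $z_1,z_2,z_3$ lie in three different sets among $\Omega_1,\Omega_2,\Omega_3$.
\end{proposition}

\begin{proof}
Put $\rho(z,z')=\sup_{T\in\mathcal T}\|\kappa_T(z,z')\|$, with the operator norm. We claim that
\begin{equation}\label{eq:rho}
\forall\lambda\ \exists\mu\ \ (\forall\mu\ \exists\lambda)\ \ \exists C:\qquad\rho(z,z')\leq Ce^{\phi^\mu(z')-\phi^\lambda(z)}.
\end{equation}
In the Beurling case, this follows from \eqref{eq:shift} and the equicontinuity of the maps $V_\chi T_{pq}:E\to C[\phi]$. In the Roumieu case, the set $\{e^{-\phi^\mu(z')}\gamma_{z'}:z'\in\R^2\}$ is bounded in $E$ by \eqref{eq:shift}. The union of its images under the maps $V_\chi T_{pq}$ is bounded in $C[\phi]$, hence in one of its steps. This gives \eqref{eq:rho}. In particular, $\rho$ is locally bounded.

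Suppose that the proposition is false. Then there is a sequence of triples, each meeting all three sets, along which
\[
\prod_{j=1}^3\rho(z_j,z_{j+1})(1+|z_j|)^3\longrightarrow\infty .
\]
Necessarily $|z_1|+|z_2|+|z_3|\to\infty$, and we may assume that all factors are non-zero. In the rest of the proof, all relations refer to scales along this sequence. Set
\[
r_j=\log\rho(z_j,z_{j+1}),\qquad D=\max(0,-r_1,-r_2,-r_3),\qquad\Phi=\phi(z_1)+\phi(z_2)+\phi(z_3).
\]
By \eqref{eq:rho},
\begin{equation}\label{eq:edge}
\phi(z_j)+r_j\preceq\phi(z_{j+1}),\qquad j=1,2,3,
\end{equation}
so $r_j\preceq\Phi$. The choice of the sequence and \eqref{eq:phi} give
\[
-(r_1+r_2+r_3)\preceq3\sum_j\log(1+|z_j|)\preceq\Phi .
\]
Adding the relations $r_j\preceq\Phi$ for two of the indices, we obtain $-r_j\preceq3\Phi\preceq\Phi$ for the third. Hence $D\preceq\Phi$.

Next, \eqref{eq:edge} yields $\phi(z_{j-1})\preceq\phi(z_j)+D$ and $\phi(z_{j-2})\preceq\phi(z_j)+2D$. Therefore
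\[
\Phi+3D\preceq4\Phi\preceq\Phi\preceq3\phi(z_j)+3D\preceq\phi(z_j)+3D .
\]
Since $D$ does not depend on $\lambda$, it can be cancelled. We conclude that
\[
\phi(z_1)\asymp\phi(z_2)\asymp\phi(z_3)\asymp\Phi .
\]

Passing to a subsequence and renumbering the points, we may assume that $z_j\in\Omega_j$. By Lemma \ref{l:compare}, we may also assume that each $\phi(z_j)$ is equivalent to $\omega(x_j)$ or to $\eta(\xi_j)$, and that the relevant coordinate has constant sign. Thus $\Phi\asymp\alpha_j(t_j)$, where $t_j\geq0$ and
\[
\alpha_1\in\{\omega_+,\eta_+\},\qquad\alpha_2\in\{\omega_-,\eta_+\},\qquad\alpha_3\in\{\omega_-,\omega_+,\eta_-\}.
\]
Here $t_j\to\infty$, because $\log(1+|z_1|+|z_2|+|z_3|)\preceq\Phi$. So no two of $\alpha_1,\alpha_2,\alpha_3$ are disjoint. Since $\eta_+\perp\alpha_3$, this forces $\alpha_1=\omega_+$ and $\alpha_2=\omega_-$, which contradicts $\omega_-\perp\omega_+$.
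\end{proof}

\subsection{The proof of Theorem \ref{t:obstruction}}

\begin{lemma}\label{l:finite}
If $\Pi$ is a continuous finite rank projection on $E^N$, then $\nu(\Pi)=0$.
\end{lemma}

\begin{proof}
Write $\Pi=\sum_{k=1}^r\langle u_k,\cdot\rangle f_k$ with $\langle u_k,f_l\rangle=\delta_{k,l}$. Denote the components of $f_k$ and $u_k$ by $f_{k,p}\in E$ and $u_{k,p}\in E'$. Then $\kappa_\Pi(z,z')=F(z)G(z')$, where
\[
F(z)=\big(V_\chi f_{k,p}(z)\big)_{p,k}\in\C^{N\times r},\qquad G(z)=\big(\langle u_{k,p},\gamma_z\rangle\big)_{k,p}\in\C^{r\times N}.
\]
By \eqref{eq:inversion}, the $r\times r$ matrices $M_j=\int_{\Omega_j}G(z)F(z)\,dz$ are well defined and their sum is the identity matrix. Consequently,
\[
\nu(\Pi)=\tr(M_1M_2M_3)-\tr(M_1M_3M_2)=\tr(M_1[M_2,M_3])=-\tr(M_1[M_2,M_1])=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:identity}
We have $\nu(\id_{E^N})=Ni/(12\pi)$.
\end{lemma}

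\begin{proof}
It suffices to treat $N=1$, and we drop the subscript $\id$. As $\gamma,\chi\in\S(\R)$, the modulus of $\kappa(z,z')=(\gamma_{z'},\chi_z)$ is a rapidly decreasing function of $z-z'$. Translating both arguments by $u$ multiplies $\kappa(z,z')$ by a factor $e_u(z')/e_u(z)$ with $|e_u|=1$. Hence $\kappa(z,z')\kappa(z',z)$ and $\Theta$ are invariant under simultaneous translation of their arguments. Moreover, $\Theta$ is invariant under cyclic permutations.

Let $\mathbf 1_k$ be the indicator function of $\Omega_k$, and put
\[
\Delta(z_1,z_2,z_3)=\sum_{j=1}^3\big(\mathbf 1_1(z_j)\mathbf 1_2(z_{j+1})-\mathbf 1_2(z_j)\mathbf 1_1(z_{j+1})\big).
\]
Almost everywhere, $\Delta$ is the determinant of the matrix $(\mathbf 1_k(z_j))_{j,k}$. So it vanishes unless the points lie in three different sets, and then it is the sign of the corresponding permutation. Therefore, with $z_1=0$,
\begin{equation}\label{eq:average}
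3\nu=\int\Delta\,\Theta=\iint\Theta(0,z_2,z_3)\Big(\int_{\R^2}\Delta(z_1+u,z_2+u,z_3+u)\,du\Big)dz_2\,dz_3 .
\end{equation}
The inner integrand vanishes unless $|u|\leq C(|z_2|+|z_3|)$, so all integrals converge absolutely. For large $R$,
\[
\int_{[-R,R]^2}\mathbf 1_1(z+u)\mathbf 1_2(z'+u)\,du=\max(x-x',0)\,\big(R+\min(\xi,\xi')\big).
\]
Upon summation the terms containing $R$ cancel. With $b(x,\xi)=x|\xi|$, the inner integral in \eqref{eq:average} equals
\[
\sum_{j=1}^3(x_j-x_{j+1})\min(\xi_j,\xi_{j+1})=\frac12(x_2\xi_3-x_3\xi_2)-\frac12\sum_{j=1}^3b(z_j-z_{j+1}).
\]
By the invariance properties of $\Theta$, the three terms with $b$ give the same contribution. The inversion formula yields $\int\kappa(z_2,z_3)\kappa(z_3,0)\,dz_3=\kappa(z_2,0)$, so this contribution is a multiple of $\int b(z)\kappa(0,z)\kappa(z,0)\,dz$. The latter integral is zero, since $b$ is odd and $\kappa(0,z)\kappa(z,0)$ is even. Hence
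\[
6\nu=\iint(x_2\xi_3-x_3\xi_2)\,\Theta(0,z_2,z_3)\,dz_2\,dz_3=\big((XY-YX)\gamma,\chi\big),
\]
where the operators $X$ and $Y$ are given on $\S(\R)$ by
\[
Xf=\int x\,(f,\chi_z)\gamma_z\,dz,\qquad Yf=\int\xi\,(f,\chi_z)\gamma_z\,dz .
\]
Fourier inversion in $\xi$ and $(\gamma,\chi)=1$ give
\[
Xf(t)=f(t)\int x\,\gamma(t-x)\overline{\chi(t-x)}\,dx=(t-c_1)f(t)
\]
for a constant $c_1$. The same computation on the Fourier side gives $Yf=(2\pi i)^{-1}f'-c_2f$. Thus $XY-YX=\frac{i}{2\pi}\id$, and $6\nu=i/(2\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:obstruction}]
Suppose that continuous finite rank projections $\Pi_n$ converge pointwise to the identity. They are equicontinuous, because $E^N$ is barrelled, and $\kappa_{\Pi_n}\to\kappa_{\id}$ pointwise. By Proposition \ref{p:cycle} and dominated convergence, $\nu(\Pi_n)\to\nu(\id)$. This contradicts Lemmas \ref{l:finite} and \ref{l:identity}.
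\end{proof}

\section{Sequence space representations}\label{sec:representations}

In this section every profile $\alpha$ is assumed to satisfy, for a fixed $\theta\in(0,1)$,
\begin{itemize}
\item[$(\condG)$] $\alpha^\lambda(t)=O(t^\theta)$ as $t\to\infty$, for each $\lambda$.
\end{itemize}
We write $\overline E$ for the complex conjugate of $E$, that is, $E$ with the conjugate scalar multiplication.

\begin{theorem}\label{t:representation}
Suppose that the ends of $E$ satisfy $(\condG)$.
\begin{itemize}
\item[$(a)$] $K\cong K\oplus K$, $E\cong E\oplus K$, and $E\oplus\overline E\cong K$.
\item[$(b)$] If the ends of $E$ are mirror symmetric, then $E\cong K$.
\end{itemize}
\end{theorem}

Fix $\tau\in(\theta,1)$. By \eqref{eq:phi} and $(\condG)$, for every $\varepsilon>0$,
\begin{equation}\label{eq:moderate}
\phi(z)\preceq\phi(z')+\varepsilon|z-z'|^\tau .
\end{equation}
The Gaussian $g(t)=2^{1/4}e^{-\pi t^2}$ belongs to $E$, and Proposition \ref{p:NV} applies with $\gamma=\chi=g$. Choose a real function $\vartheta$ in the Gevrey class of order $1/\tau$ that equals $0$ on $(-\infty,-1/3]$ and $\pi/2$ on $[1/3,\infty)$. Put $c=\cos\vartheta$ and $s=\sin\vartheta$; these functions lie in the same Gevrey class. We shall use the standard fact that
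\begin{equation}\label{eq:gevrey}
\|u^{(p)}\|_{L^1}\leq AB^pp!^{1/\tau}\ \ (p\in\N)\quad\Longrightarrow\quad|\widehat u(\xi)|\leq CAe^{-\varepsilon|\xi|^\tau},
\end{equation}
where $C$ and $\varepsilon>0$ depend only on $B$ and $\tau$.

\subsection{Orthonormal systems}

\begin{lemma}\label{l:molecules}
Let $(\psi_i)_{i\in\Z^2}$ be an orthonormal system in $L^2(\R)$, let $R$ be a rotation of $\R^2$, and put $\sigma(i)=\phi(Ri)$. Suppose that
\[
|V_g\psi_i(z)|\leq N_i\exp\big(-\varepsilon\dist(z,Z_i)^\tau\big),
\]
where $\varepsilon>0$, the numbers $N_i\geq1$ satisfy $\log N_i\preceq\sigma(i)$, and the non-empty sets $Z_i\subset\R^2$ satisfy $\phi(\zeta)\asymp\sigma(i)$ for $\zeta\in Z_i$. Then $\ell[\sigma]$ is isomorphic to a complemented subspace of $E$. If the system is complete, then $E\cong\ell[\sigma]$.
\end{lemma}

\begin{proof}
Let $d=\dist(z,Z_i)$. By \eqref{eq:phi} and \eqref{eq:moderate},
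\begin{align*}
\phi(z)+\log N_i+3\log(1+|i|)&\preceq\sigma(i)+\varepsilon d^\tau,\\
\sigma(i)+\log N_i+3\log(1+|z|)&\preceq\phi(z)+\varepsilon d^\tau .
\end{align*}
The first relation shows that $(u_i)\mapsto\sum u_iV_g\psi_i$ is continuous from $\ell[\sigma]$ to $C[\phi]$. Applying $V_g^*$, we see that $(u_i)\mapsto\sum u_i\psi_i$ is continuous from $\ell[\sigma]$ to $E$. The second relation and the identity $(f,\psi_i)=\int V_gf\,\overline{V_g\psi_i}$ show that $f\mapsto((f,\psi_i))_i$ is continuous from $E$ to $\ell[\sigma]$. The latter map is a left inverse of the former, and it is injective if the system is complete.
\end{proof}

We now construct a Wilson type basis in which the paired frequencies need not be opposite. The construction adapts the folding technique of \cite{DJJ,CM}.

\begin{lemma}\label{l:wilson}
Let $0=a_0<a_1<\cdots$ and $0=b_0<b_1<\cdots$ be integers. Put $I_j=[a_j,a_{j+1})\cup[-b_{j+1},-b_j)$, and let $n_j$ be the measure of $I_j$. There are $C,\varepsilon>0$ and an orthonormal basis $(\psi_{n,m})_{(n,m)\in\Z^2}$ of $L^2(\R)$ such that
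\[
|V_g\psi_{n,m}(z)|\leq Cn_j\exp\big(-\varepsilon\dist(z,\{n\}\times I_j)^\tau\big),\qquad m\in I_j .
\]
\end{lemma}

\begin{proof}
Let $H_0$ be the space of locally square integrable functions with period $n_0$. For $j\geq1$, let $H_j$ consist of those with $G(u+n_j)=-G(u)$. Each $H_j$ carries the norm of $L^2(0,n_j)$. With $d_j=a_{j+1}-a_j$, define
\begin{align*}
J_0G(\xi)&=s(\xi+b_1)c(\xi-a_1)G(\xi),\\
J_jG(\xi)&=s(\xi-a_j)c(\xi-a_{j+1})G(\xi-a_j)\\
&\qquad+s(\xi+b_{j+1})c(\xi+b_j)G(\xi+b_{j+1}+d_j),\qquad j\geq1 .
\end{align*}
Let $F=\sum_jJ_jG_j$ with $G_j\in H_j$. For $j\geq1$ and $|t|<1/3$,
\[
\begin{pmatrix}F(a_j+t)\\F(-b_j+t)\end{pmatrix}=\begin{pmatrix}c(t)&s(t)\\s(t)&-c(t)\end{pmatrix}\begin{pmatrix}G_{j-1}(d_{j-1}+t)\\G_j(t)\end{pmatrix},
\]
and this matrix is orthogonal. At every other point, $F$ is a value of a single $G_j$. In this description, almost every point of a period of each $G_j$ occurs exactly once. Hence $(G_j)\mapsto F$ is a unitary map from $\bigoplus_jH_j$ onto $L^2(\R)$.

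For $l\in\Z$, put $x_{0,l}=l/n_0$ and $x_{j,l}=(l+1/2)/n_j$ if $j\geq1$. The functions $G_{j,l}(u)=n_j^{-1/2}e^{-2\pi ix_{j,l}u}$ form an orthonormal basis of $H_j$. So the inverse Fourier transforms $\Psi_{j,l}$ of the functions $J_jG_{j,l}$ form an orthonormal basis of $L^2(\R)$. The cut-off functions in $J_j$ obey Gevrey bounds that are uniform in $j$, and they are supported within distance $1/3$ of $I_j$. Thus $\widehat\Psi_{j,l}$ is uniformly bounded and supported there, and \eqref{eq:gevrey} gives
\[
|\Psi_{j,l}(x)|\leq Cn_j^{1/2}e^{-\varepsilon|x-x_{j,l}|^\tau}.
\]
For every $f$, both $(|f|*g)(x)$ and $(|\widehat f|*g)(\xi)$ are upper bounds for $|V_gf(x,\xi)|$. Taking their geometric mean, we obtain the required estimate for $\Psi_{j,l}$, with $x_{j,l}$ in place of $n$ and a smaller $\varepsilon$. Finally, the sets $I_j$ partition $\R$, the set $I_j$ contains $n_j$ integers, and each interval $[n,n+1)$ contains $n_j$ of the points $x_{j,l}$. We may therefore relabel the $\Psi_{j,l}$ bijectively as $\psi_{n,m}$, with $x_{j,l}\in[n,n+1)$ and $m\in I_j$.
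\end{proof}

\begin{proposition}\label{p:axis}
If $\eta_-\sim\eta_+$ or $\omega_-\sim\omega_+$, then $E\cong K$.
\end{proposition}

\begin{proof}
By \eqref{eq:fourier}, we may assume that $\eta_+\asymp\eta_-\circ h$ for an increasing homeomorphism $h$. Put $t_0=0$ and $t_{j+1}=\max\{t_j+1,\,h^{-1}(h(t_j)+1)\}$. Both $t_{j+1}-t_j$ and $h(t_{j+1})-h(t_j)$ are at least $1$, and one of them equals $1$. Hence
\[
\eta_+(t_j)\asymp\eta_+(t_{j+1})\asymp\eta_-(h(t_j))\asymp\eta_-(h(t_{j+1})).
\]
Apply Lemma \ref{l:wilson} with $a_j=\lceil t_j\rceil$ and $b_j=\lceil h(t_j)\rceil$. By monotonicity, $\eta(\xi)\asymp\eta(m)$ for $\xi,m\in I_j$. Also $\log n_j\leq\log(a_{j+1}+b_{j+1})\preceq\eta(m)$. So Lemma \ref{l:molecules} applies with $R=\id$.
\end{proof}

\subsection{The proof of Theorem \ref{t:representation}}

Let us say that a space $Y$ is \emph{absorbed} if $K\oplus Y\cong K$.

\begin{lemma}\label{l:absorb}
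Let $\sigma$ be a scale on a countable set $J$. If $\sigma\asymp\phi\circ\pi$ for a map $\pi:J\to\Z^2$ whose fibers have bounded cardinality, then $\ell[\sigma]$ is absorbed.
\end{lemma}

\begin{proof}
Extend $\pi=(\pi_1,\pi_2)$ by the identity to the disjoint union $J'=\Z^2\sqcup J$. Number the points $j$ of each fiber by distinct integers $r(j)\in\{0,\ldots,M-1\}$, with $M$ fixed. Since $\omega(Mn+r)\asymp\omega(n)$ for $0\leq r<M$, the injection
\[
J'\to\Z^2,\qquad j\mapsto(M\pi_1(j)+r(j),\pi_2(j)),
\]
preserves the scales up to $\asymp$. So does the inclusion $\Z^2\to J'$. The Cantor-Bernstein construction gives a bijection $J'\to\Z^2$ that agrees at each point with the first map or with the inverse of the second. It preserves the scales as well, and thus induces an isomorphism $K\oplus\ell[\sigma]\cong K$.
\end{proof}

\begin{lemma}\label{l:swap}
Fix $\eta_\pm$ and write $E(\alpha,\beta)=E(\alpha,\beta;\eta_-,\eta_+)$. For all profiles $\alpha_1,\alpha_2,\beta_1,\beta_2$ satisfying $(\condG)$,
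\[
E(\alpha_1,\beta_1)\oplus E(\alpha_2,\beta_2)\cong E(\alpha_1,\beta_2)\oplus E(\alpha_2,\beta_1).
\]
The same holds for the last two arguments when the first two are fixed.
\end{lemma}

\begin{proof}
The function $V_g(cg_{z'})(z)$ is the Fourier transform, at $\xi-\xi'$, of
\[
t\mapsto\sqrt2\,e^{-\pi(x-x')^2/2}\,c(t)\,e^{-2\pi(t-(x+x')/2)^2}.
\]
By \eqref{eq:gevrey}, it is $O(e^{-\varepsilon|z-z'|^\tau})$ for some $\varepsilon>0$. The inversion formula then gives $|V_g(cf)|\leq C\,|V_gf|*e^{-\varepsilon|\cdot|^\tau}$. In view of \eqref{eq:moderate} and Proposition \ref{p:NV}, multiplication by $c$ is continuous on each of our spaces, and so is multiplication by $s$. As $c$ vanishes on $[1/3,\infty)$, it maps $E(\alpha,\beta)$ continuously into $E(\alpha,\beta')$ for any $\beta'$. Likewise, $s$ maps $E(\alpha,\beta)$ into $E(\alpha',\beta)$. The required isomorphism is
\[
(f_1,f_2)\mapsto(cf_1+sf_2,\,-sf_1+cf_2),
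\]
whose inverse is obtained by changing the sign of $s$. The last assertion follows from \eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:representation}]
$(a)$ Lemma \ref{l:absorb} gives $K\cong K\oplus K$. The function $\psi(t)=s(t)c(t-1)$ is supported in $[-1/3,4/3]$ and satisfies $\sum_{k\in\Z}\psi(t+k)^2=1$. So the functions $e^{2\pi imt}\psi(t-2n)$, $(n,m)\in\Z^2$, are orthonormal. Lemma \ref{l:molecules} applies to them with $R=\id$ and $Z_{(n,m)}=\{(2n,m)\}$. Thus $K$ is complemented in $E$, and $E\cong E\oplus K$ follows.

The map $f\mapsto\overline f$ identifies $\overline E$ with $E(\omega_-,\omega_+;\eta_+,\eta_-)$. By Lemma \ref{l:swap},
\[
E\oplus\overline E\cong E(\omega_-,\omega_+;\eta_-,\eta_-)\oplus E(\omega_-,\omega_+;\eta_+,\eta_+).
\]
Both summands on the right are absorbed, by Proposition \ref{p:axis} and Lemma \ref{l:absorb}. Hence $E\oplus\overline E\cong K\oplus E\oplus\overline E\cong K$.

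$(b)$ Cases (1) and (2) of \eqref{eq:mirror} are Proposition \ref{p:axis}, and the Fourier transform turns (4) into (3). So assume that $\eta_\pm\asymp\omega_\pm\circ h_\pm$ for increasing homeomorphisms $h_\pm$. The sums $\beta_\pm=\omega_\pm+\eta_\pm$ are profiles satisfying $(\condG)$, and
\begin{equation}\label{eq:beta}
\beta_\pm(t)\asymp\omega_\pm(t+h_\pm(t))\asymp\eta_\pm(t+h_\pm^{-1}(t)).
\end{equation}
In particular, $\beta_\pm\sim\omega_\pm\sim\eta_\pm$.

Consider any space whose first two ends are taken from $\{\omega_\pm,\beta_\pm\}$ and whose last two are taken from $\{\eta_\pm,\beta_\pm\}$. Let $\phi'$ be its scale on $\R^2$. The maps $n\mapsto n+\lfloor h_\pm(n)\rfloor$ and $n\mapsto n+\lfloor h_\pm^{-1}(n)\rfloor$ are injective on $\N$. Using them, or the identity, on each half-line, we obtain from \eqref{eq:beta} a map
\begin{equation}\label{eq:pi}
\pi:\Z^2\to\Z^2\quad\text{with fibers of at most four points and}\quad\phi'|_{\Z^2}\asymp\phi\circ\pi .
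\end{equation}
By Proposition \ref{p:axis} and Lemma \ref{l:absorb}, such a space is absorbed whenever its first two ends, or its last two ends, are similar.

Now Lemma \ref{l:swap}, with the ends $\eta_\pm$ suppressed, gives
\begin{align*}
E(\omega_-,\omega_+)\oplus E(\omega_+,\beta_+)&\cong E(\omega_-,\beta_+)\oplus E(\omega_+,\omega_+),\\
E(\omega_-,\beta_+)\oplus E(\beta_-,\omega_-)&\cong E(\beta_-,\beta_+)\oplus E(\omega_-,\omega_-).
\end{align*}
The second summand on each side of both lines is absorbed. Hence $K\oplus E\cong K\oplus E(\beta_-,\beta_+;\eta_-,\eta_+)$. The same two steps in the last two arguments give
\[
K\oplus E\cong K\oplus E_0,\qquad E_0=E(\beta_-,\beta_+;\beta_-,\beta_+).
\]
Since $E\cong K\oplus E$, it remains to show that $E_0$ is absorbed.

The scale $\phi_0$ of $E_0$ is symmetric in $x$ and $\xi$. If $R$ is the rotation by $\pi/4$, then $\phi_0\circ R$ is even in its second variable. There is a unitary operator $U$ on $L^2(\R)$ with $|V_gUf(Rz)|=|V_gf(z)|$, namely a fractional Fourier transform; it corresponds to a rotation of the variable in the Bargmann-Fock space \cite[Section 3.4]{Grochenig}. Take the basis of Lemma \ref{l:wilson} with $a_j=b_j=j$. For $m\in I_j$, the set $R(\{n\}\times I_j)$ lies within a bounded distance of $\{R(n,m),R(n,-m)\}$. So Lemma \ref{l:molecules} applies to $E_0$ and the basis $(U\psi_{n,m})$, and $E_0\cong\ell[\phi_0\circ R|_{\Z^2}]$. Send $i\in\Z^2$ to a lattice point nearest to $Ri$, and then apply the map \eqref{eq:pi} for $\phi_0$. The composition has fibers of bounded cardinality, so Lemma \ref{l:absorb} shows that $E_0$ is absorbed.
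\end{proof}

\section{The characterization}\label{sec:main}

We can now prove our main result in its general form.

\begin{theorem}\label{t:main}
Let $\V$ and $\W$ be monotone weight function systems on $\R$ satisfying $[\condM]$, $[\condSq]$, and $[\condN]$. Suppose that the ends of $E=\S^{[\V]}_{[\W]}$ satisfy $(\condG)$ and that any two of them are similar or disjoint. Then $E$ has the bounded approximation property. If the ends are mirror symmetric, then $E\cong K$. If they are not, then the following hold.
\begin{itemize}
\item[$(a)$] For no $N\geq1$ is the identity of $E^N$ the pointwise limit of a sequence of continuous finite rank projections.
\item[$(b)$] The spaces $K,E,E^2,E^3,\ldots$ are pairwise non-isomorphic, although each of them is isomorphic to a complemented subspace of every other.
\item[$(c)$] $E$ is not isomorphic to $\overline E$.
\end{itemize}
\end{theorem}

\begin{proof}
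By Theorem \ref{t:representation}, $E$ is complemented in $K$, so it has the bounded approximation property. The same theorem covers the mirror symmetric case.

Suppose that none of the alternatives in \eqref{eq:mirror} holds. Then $\omega_-\perp\omega_+$ and $\eta_-\perp\eta_+$. By transitivity, each end is similar to at most one other end. Since (3) and (4) fail, there is at most one pair of similar ends. So some end is disjoint from the other three. After applying a power of the Fourier transform, we may assume that it is $\eta_+$. As $g\in E$, Theorem \ref{t:obstruction} gives $(a)$. In particular, no power of $E$ is isomorphic to $K$.

If $E^m\cong E^n$ with $m>n\geq1$, we add $\overline E{}^{\,n}$ to both sides. Theorem \ref{t:representation}$(a)$ then gives $E^{m-n}\cong E^{m-n}\oplus K\cong K$, which is impossible. By the same theorem, $K$ is complemented in $E^m$, and $E^m$ is complemented in $K^m\cong K$. This proves $(b)$. Finally, $E\cong\overline E$ would imply $E^2\cong K$.
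\end{proof}

\begin{proof}[Proof of Theorems \ref{t:intro} and \ref{t:example}]
In Theorem \ref{t:intro}, the implications $(ii)\Rightarrow(iii)\Rightarrow(iv)\Rightarrow(v)$ are clear. The other assertions follow from Proposition \ref{p:dichotomy} and Theorem \ref{t:main}. In the notation of Example \ref{ex}, with $a=1/2$, the space $\X$ is the Beurling type space $E(\alpha_0,\alpha_3;\alpha_0,\alpha_2)$. It is nuclear by Proposition \ref{p:NV}. Its ends are not mirror symmetric, because $\alpha_0,\alpha_2,\alpha_3$ are pairwise disjoint. If one of the two conditions is also imposed at $-\infty$, then (1) or (2) of \eqref{eq:mirror} holds.
\end{proof}

\begin{remark}
The obstruction can disappear when a variable is added. In the Beurling case, the kernel theorem \cite[Theorem 4.1]{NV} identifies $E\compltens\S(\R)$ with a Beurling-Bj\"{o}rck type space on $\R^2$. Under $(\condG)$, this space always has a basis. Indeed, write $\S=\S(\R)$, so that $\S\cong\S\compltens\S\cong\C\oplus\S$. For $Y=E\compltens\S$ we have $Y\compltens\S\cong Y\oplus(Y\compltens\S)$. By Theorem \ref{t:representation}$(a)$, the space $Y\compltens\S$ is a direct summand of $K\compltens\S\compltens\S\cong K\compltens\S$. Hence
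\[
K\compltens\S\cong Y\oplus(K\compltens\S)\cong(E\oplus K)\compltens\S\cong Y .
\]
\end{remark}

\begin{remark}
Our characterization is one-dimensional. It also leaves open the case of oscillating weights, whose ends may be neither similar nor disjoint, and the existence of bases for mirror symmetric ends that violate $(\condG)$. Theorem \ref{t:obstruction}, on the other hand, applies to quasianalytic weights too, whenever the space is non-trivial; see \cite{Neyt} for recent work on non-triviality.
\end{remark}

\appendix

\section{The proof of Proposition \ref{p:dichotomy}}\label{app}

Logarithmico-exponential functions are definable in the real exponential field, which is o-minimal by Wilkie's theorem \cite{Wilkie}. We use two consequences of o-minimality \cite{vdD}. An unbounded definable subset of $[0,\infty)$ contains a half-line, and an unbounded non-decreasing definable function is eventually strictly increasing.

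Similar profiles are clearly not disjoint. Conversely, suppose that $\alpha(s_n)\asymp\beta(t_n)$ with $s_n,t_n\to\infty$. We consider only those rational $\lambda,\mu$ for which $\alpha^\lambda$ and $\beta^\mu$ are unbounded. By \eqref{eq:profile}, this is so for all small (for all) parameters. Near infinity, the functions $u_{\lambda,\mu}=(\beta^\mu)^{-1}\circ\alpha^\lambda$ are definable, continuous, strictly increasing, and unbounded.

Let $L$ be the set of pairs $(\lambda,\mu)$ with $\alpha^\lambda(s_n)\leq\beta^\mu(t_n)$ for all large $n$. Define $L'$ in the same way with the reverse inequality. The logarithm in \eqref{eq:profile} allows us to drop additive constants for large $n$. Therefore
\begin{equation}\label{eq:pairs}
\forall\lambda\ \exists\mu\ \ (\forall\mu\ \exists\lambda):\ (\lambda,\mu)\in L,\qquad\qquad\forall\mu\ \exists\lambda\ \ (\forall\lambda\ \exists\mu):\ (\lambda,\mu)\in L'.
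\end{equation}
List the functions $u_{\lambda,\mu}$ with $(\lambda,\mu)\in L$ as $f_1,f_2,\ldots$, and those with $(\lambda,\mu)\in L'$ as $F_1,F_2,\ldots$. For all $i,j$ we have $f_i(s_n)\leq t_n\leq F_j(s_n)$ for large $n$. Hence $f_i\leq F_j$ on a half-line.

Choose $0<r_1<r_2<\cdots$ tending to infinity such that, on $[r_m,\infty)$, the functions $f_1,\ldots,f_{m+1}$ are positive, continuous, strictly increasing, and bounded above by each of $F_1,\ldots,F_m$. Put $h_m=\max_{i\leq m}f_i$ and
\[
h(t)=\frac{r_{m+1}-t}{r_{m+1}-r_m}\,h_m(t)+\frac{t-r_m}{r_{m+1}-r_m}\,h_{m+1}(t),\qquad r_m\leq t\leq r_{m+1}.
\]
Extend $h$ linearly to $[0,r_1]$, with $h(0)=0$. Since $h_m\leq h_{m+1}$, the function $h$ is an increasing homeomorphism of $[0,\infty)$. For all $i,j$, it satisfies $f_i\leq h\leq F_j$ near infinity. Thus, near infinity, $\alpha^\lambda\leq\beta^\mu\circ h$ for $(\lambda,\mu)\in L$, and $\alpha^\lambda\geq\beta^\mu\circ h$ for $(\lambda,\mu)\in L'$. By \eqref{eq:pairs}, $\alpha\asymp\beta\circ h$. \qed

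\end{document}
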